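# Eigenspaces of arbitrary elements of the group ring of a lamplighter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dicks and Schick found the $L^2$-dimensions of the eigenspaces of the element $et+t^{-1}e$ of $\mathbb C[U\wr\mathbb Z]$, and showed that these eigenspaces span. We treat a class of operators which contains theirs and, for $U$ finite abelian, contains every matrix over $\mathbb C[U\wr\mathbb Z]$. Each $L^2$-multiplicity is given by a geometrically convergent series, and we give a necessary and sufficient condition for the eigenspaces to span. Geometric convergence fails for every finite nonabelian $U$.

We use the series to determine the group generated by the $L^2$-Betti numbers arising from $U\wr\mathbb Z$, for $U$ nontrivial, finite and abelian. This group does not depend on $U$, and it is a real closed field. We do not know whether all its nonnegative elements are themselves $L^2$-Betti numbers, but we prove this for $\pi$ and for the algebraic ones, which answers a question of Grabowski about $\sqrt2$.

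## 1 Notation and statement of main results

Let $U$ be a discrete group, and let $G=U\wr\mathbb Z=(\bigoplus_{j\in\mathbb Z}U)\rtimes\langle t\rangle$. We regard $U$ as the summand of index $0$, and $t^{-j}Ut^j$ as the summand of index $j$. Matrices over $\mathbb C[G]$ act on $l^2(G)^k$ from the left. The von Neumann trace and dimension are normalized so that $\dim_G l^2(G)^k=k$.

Let $\Sigma$ be a finite alphabet, and let $(e_a\mid a\in\Sigma)$ be nonzero projections in $\mathbb C[U]$ with sum $1$. Let $\mathcal A\subseteq\mathbb C[G]$ be the algebra generated by $t^{\pm1}$ and the $e_a$. For example, $U$ could be any group, with the two projections $e$ and $1-e$. Or $U$ could be finite abelian, with the $e_a$ its primitive idempotents, and then $\mathcal A=\mathbb C[G]$.

Put $p(a):=\operatorname{tr}(e_a)$, and extend $p$ multiplicatively to the set $\Sigma^*$ of words.

For $\omega\in\Sigma^{\mathbb Z}$, let $\mathcal A$ act on $l^2(\mathbb Z)$ as follows: $t\delta_j=\delta_{j+1}$, and $e_a\delta_j$ is $\delta_j$ if $\omega_j=a$ and $0$ otherwise. Each $A\in M_k(\mathcal A)$ then gives an operator $A_\omega$ on $l^2(\mathbb Z)^k$. For some $r\ge1$, it maps vectors supported at $j$ to vectors supported in $[j-r,j+r]$, by a rule depending only on the word $\omega_{j-r}\cdots\omega_{j+r}$. We say that $A$ has *range* $r$. Conversely, every such rule comes from an element of $M_k(\mathcal A)$.

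Place a word $w$ of length $n$ at the positions $1,\dots,n$, and call $r+1,\dots,n-r$ its *inner positions*. The restriction of $A_\omega$ to vectors supported on the inner positions is a finite matrix $A_w$, the same for all $\omega$ extending $w$. Set
$$K(w):=\ker A_w,\qquad \nu(w):=\dim_{\mathbb C}K(w),$$
$$c_A(awb):=\nu(awb)-\nu(aw)-\nu(wb)+\nu(w)\qquad(a,b\in\Sigma),$$
and let $c_A$ vanish on words of length at most $1$.

Suppose that $T=T^*$ has range $r$, and that $w$ has at least $2r$ inner positions. Let $T_{[w]}$ be the compression of $T_\omega$ to these positions. We call $w$ a *wall* if, in every power of $T_{[w]}$, the block from the first $r$ inner positions to the last $r$ is zero. By the Cayley–Hamilton theorem, finitely many powers decide this.

Our main result is the following.

**1.1 Theorem.** *Let $T\in M_k(\mathcal A)$ have range $r$.*

*(a) For every $\mu\in\mathbb C$,*
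$$\dim_G\ker(T-\mu)=\sum_{w\in\Sigma^*}c_{T-\mu}(w)\,p(w).$$
*The coefficients lie in $\{0,\dots,k\}$. There is a word $z$, depending on $T$ and $\mu$, such that $c_{T-\mu}(uzv)=0$ for all nonempty $u,v$. In particular, the words of length $n\ge2$ contribute at most $k(1-p(z))^{\lfloor (n-2)/|z|\rfloor}$.*

*(b) Suppose that $T=T^*$. Then $l^2(G)^k$ is the Hilbert sum of the eigenspaces of $T$ if and only if $T$ has a wall. If it has none, the continuous part of its spectral measure has mass at least $1/r$.*

The case $T=et+t^{-1}e$ is the theorem of Dicks–Schick [6], which extends that of Grigorchuk–Żuk [11]; see Example 3.2. Families with further parameters are treated in [10, 17], and other base groups, which we do not consider, in [13]. Grabowski [8, 9] and Ara–Claramunt [1] give series for kernel dimensions of more general operators. These series all require that $A_\omega$ split into finite blocks. Theorem 1.1 has no such hypothesis.

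It is well known that finitely supported solutions detect kernels [7, 12]. Here that gives an error $O(1/n)$ (Lemma 3.1), and the new point in (a) is the word $z$. Its choice resembles the choice of a switching path with maximal reachable space in control theory [16]. The lower bound in (b) is in the spirit of Bordenave–Sen–Virág [5].

Let $\mathcal C(G)$ be the set of $L^2$-Betti numbers arising from $G$, that is, of the numbers $\dim_G\ker A$ with $A$ a matrix over $\mathbb Z[G]$.

A *rational series* on a finite alphabet $X$ is a function
$$f(x_1\cdots x_n)=\alpha M_{x_n}\cdots M_{x_1}\beta,$$
where the square matrices $M_x$, the row $\alpha$ and the column $\beta$ have rational entries. We call $\{w\in X^*\mid f(w)=0\}$ a *zero set*. Let $\mathcal P$ be the set of all numbers
$$q\sum_{w\in L}D^{-|w|},$$
where $q\in\mathbb Q_{\ge0}$, $D\in\mathbb N$, and $L$ is a zero set on fewer than $D$ letters. Let $\mathcal G:=\{x-x'\mid x,x'\in\mathcal P\}$.

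**1.2 Theorem.** *(a) If $U$ has torsion, then $\mathcal P\subseteq\mathcal C(U\wr\mathbb Z)$. If $U$ is finite abelian, then $\mathcal C(U\wr\mathbb Z)\subseteq\mathcal G$. Thus, for every nontrivial finite abelian $U$, the group generated by $\mathcal C(U\wr\mathbb Z)$ is $\mathcal G$.*

*(b) $\mathcal G$ is a real closed field. It has a real closed subfield which contains $\pi$ and whose nonnegative elements all lie in $\mathcal P$. In particular, $\pi$ and all nonnegative real algebraic numbers belong to $\mathcal C(C_2\wr\mathbb Z)$.*

Grabowski [9] showed that $\mathcal C(C_2\wr\mathbb Z)$ contains a transcendental number. He asked for a description of this set [9, Problem 4], and whether it contains $\sqrt2$. Ara–Claramunt [1] introduced rational series into this problem, and used them to show that $\frac14\sqrt{2/7}$ lies in the group generated by the set. Large classes of numbers were obtained in [2, 8, 14] by varying the group. Theorem 1.2 answers Grabowski's second question, and answers the first up to taking differences.

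## 2 Preliminary matrix calculations

Fix $A\in M_k(\mathcal A)$ of range $r$, and write $c=c_A$. If $v$ occurs as a factor of $w$, we view $K(v)$ as a subspace of $K(w)$. Comparing supports gives
$$K(uw)\cap K(wv)=K(w)\quad\text{in }K(uwv).\tag{2.1}$$

**2.2 Lemma.** *We have $0\le c\le k$. Moreover, $\nu(w)$ is the sum of $c(v)$ over all occurrences of factors $v$ in $w$.*

*Proof.* By (2.1), $c(awb)$ is the codimension of $K(aw)+K(wb)$ in $K(awb)$. Evaluation at the first inner position has kernel $K(wb)$, so this codimension is at most $k$. The last claim follows by induction on the length, from the definition of $c$. $\square$

**2.3 Lemma.** *There is a word $z$, with $|z|\ge2r$, such that*
$$K(uz'v)=K(uz')+K(z'v)$$
*for all words $u,v$ and every word $z'$ containing $z$. Hence $\nu(uz'v)=\nu(uz')+\nu(z'v)-\nu(z')$.*

*Proof.* For $|w|\ge2r$, let $S(w)\subseteq\mathbb C^{2rk}$ consist of the vectors in the image of $A_w$ which are supported on the last $2r$ positions of $w$. Clearly $S(w)\subseteq S(uw)$. Choose $z$ with $\dim S(z)$ maximal. Then $S(uz)=S(z)$ for all $u$.

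Let $\xi\in K(uzv)$, and put $m=|uz|$. Write $\xi=\xi'+\xi''$, with $\xi'$ supported on positions $\le m-r$ and $\xi''$ on positions $>m-r$. The vector $A_\omega\xi'=-A_\omega\xi''$ is supported in $(m-2r,m]$, so it lies in $S(uz)=S(z)$. Thus it equals $A_\omega\eta$ for some $\eta$ supported on the inner positions of $z$. Now $\xi'-\eta\in K(uz)$ and $\xi''+\eta\in K(zv)$.

This proves the case $z'=z$. The general case follows by splitting at an occurrence of $z$ in $z'$, and the formula for $\nu$ follows from (2.1). $\square$

## 3 Proof of the main result

Give $\Sigma^{\mathbb Z}$ the product measure defined by $p$. For $B\in M_k(\mathcal A)$ we have $\operatorname{tr}B=\mathbb E\operatorname{Tr}B_\omega(0,0)$, as one checks on the spanning elements $t^i\prod_jt^{-j}e_{a_j}t^j$. By comparing moments, we see that the spectral measure of a self-adjoint $B$ is the average of the spectral measures of the $B_\omega$ at position $0$.

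**3.1 Lemma.** *For all $n$,*
$$\Big|\,n\dim_G\ker A-\sum_{|w|=n}p(w)\nu(w)\Big|\le4rk.$$

*Proof.* Let $P_\omega$ be the projection onto $\ker A_\omega$, let $\chi$ be the projection onto the positions $1,\dots,n$, and let $w=\omega_1\cdots\omega_n$. Applying the preceding remark to $A^*A$, and using translation invariance, we get
$$n\dim_G\ker A=\mathbb E\operatorname{Tr}(\chi P_\omega\chi).$$
Since $K(w)\subseteq\ker A_\omega$,
$$\nu(w)\le\operatorname{Tr}(\chi P_\omega\chi)\le\dim\chi(\ker A_\omega).$$
Suppose that $\xi\in\ker A_\omega$ vanishes on the first $2r$ and the last $2r$ positions of $w$. Then $A_\omega\chi\xi$ and $A_\omega(1-\chi)\xi$ have disjoint supports, so $\chi\xi\in K(w)$. Hence $\dim\chi(\ker A_\omega)\le\nu(w)+4rk$. $\square$

*Proof of Theorem 1.1(a).* Take $A=T-\mu$. By Lemma 2.2,
$$\frac1n\sum_{|w|=n}p(w)\nu(w)=\sum_{1\le|v|\le n}\Big(1-\frac{|v|-1}{n}\Big)c(v)p(v).$$
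The formula follows from Lemma 3.1 and monotone convergence. If $z$ is as in Lemma 2.3, then
$$K(auzvb)=K(auz)+K(zvb)\subseteq K(auzv)+K(uzvb),$$
so $c(auzvb)=0$. Finally, if $|w|=n$ and $c(w)\ne0$, then $\lfloor(n-2)/|z|\rfloor$ prescribed disjoint blocks of $w$ all differ from $z$. This gives the bound. $\square$

*Proof of Theorem 1.1(b).* Suppose that a wall $w$ occurs in $\omega$, with inner positions $J$. Let $H$ be the $T_{[w]}$-invariant subspace generated by the vectors supported on the first $r$ positions of $J$. Every vector in $H$ vanishes on the last $r$ positions of $J$. Therefore
$$H^-:=\{\text{vectors supported to the left of }J\}\oplus H$$
is $T_\omega$-invariant.

Almost every $\omega$ contains a two-sided infinite sequence of disjoint occurrences of $w$. The corresponding spaces $H_i^-$ increase, their intersection is zero, and their union is dense. Each $H_{i+1}^-\ominus H_i^-$ is invariant, and is supported on a finite interval. So $T_\omega$ has a basis of finitely supported eigenvectors. Their eigenvalues are eigenvalues of the countably many matrices $T_{[v]}$. Thus the spectral measure of $T$ is carried by a countable set, and the eigenspaces span.

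Now suppose that there is no wall. Let $w$ have $N\ge2r$ inner positions, and let $T_{[w]}$ have $d$ distinct eigenvalues. The block in the definition of a wall vanishes in $T_{[w]}^m$ whenever $mr<N-2r+1$. Every power of $T_{[w]}$ is a linear combination of those with $m<d$, and some power has a nonzero block. Hence $(d-1)r\ge N-2r+1$, and so $d\ge N/r-1$.

Let $F\subset\mathbb R$ be finite. At least $d-|F|$ eigenvalues of $T_{[w]}$ lie outside $F$, and $\ker(T-\mu)_w\subseteq\ker(T_{[w]}-\mu)$. Therefore
$$\sum_{\mu\in F}\dim\ker(T-\mu)_w\le kN-N/r+1+|F|.$$
Average over $w$, divide by $N$, and let $N\to\infty$. By Lemma 3.1,
$$\sum_{\mu\in F}\dim_G\ker(T-\mu)\le k-1/r.$$
As $F$ was arbitrary, the result follows. $\square$

**3.2 Example.** Let $\Sigma=\{a,b\}$, $e_a=e$, $p(a)=1/W$, and $T=et+t^{-1}e$. Then $T_\omega$ is the adjacency operator of the graph in which $j-1$ and $j$ are joined when $\omega_j=a$. Here $r=1$, and $b^4$ is a wall.

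We have $c_{T-\mu}(w)=1$ if $w\in\Sigma\,ba^{n-2}b$ and $\mu=2\cos(m\pi/n)$ with $1\le m<n$. All other coefficients vanish. For $m,n$ coprime, the multiplicity of $2\cos(m\pi/n)$ is therefore
$$\sum_{i\ge1}\frac{(W-1)^2}{W^{in}}=\frac{(W-1)^2}{W^n-1},$$
as in [6]. On the other hand, $t+t^{-1}$ has no wall, and it attains the bound in (b).

## 4 Nonabelian lamps

The terms of the series in Theorem 1.1 make sense for any finite $U$. Let $N=\bigoplus_{\mathbb Z}U$ and $A\in M_k(\mathbb C[G])$. Let $\nu_n$ be the $N$-dimension of the kernel of $A$ on $\bigoplus_{r<j\le n-r}t^jl^2(N)^k$, and put
$$c_n:=\nu_n-2\nu_{n-1}+\nu_{n-2}.$$
Changing $r$ only shifts the index.

If $U$ is abelian and $A$ has range $r$, then $\nu_n=\sum_{|w|=n}p(w)\nu(w)$. So $c_n$ is the contribution of the words of length $n$, and it decays geometrically. We now show that this characterizes the abelian groups among the finite ones. The idea of encoding Turing machines in group rings is Grabowski's [8].

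**4.1 Theorem.** *If $U$ is finite and nonabelian, then there exist a matrix $A$ over $\mathbb C[G]$ and $\gamma>0$ such that $\sum_{n\ge n_0}c_n\ge n_0^{-\gamma}$ for all large $n_0$.*

*Proof.* Let $E_{ij}$ be matrix units for a summand $M_d(\mathbb C)$ of $\mathbb C[U]$ with $d\ge2$, and let $E=1-\sum_iE_{ii}$. Extend the $E_{ij}$ by a basis of $E\mathbb C[U]$ to a basis $\Gamma$ of $\mathbb C[U]$. We use $\Gamma$ as a tape alphabet. A cell containing $E_{ij}$ is *active*, with *digit* $i$, and the other cells are *inert*. Left multiplication by $E_{i'i}$ changes the digit $i$ to $i'$ and kills all other elements of $\Gamma$. Left multiplication by $E$ fixes the inert symbols and kills the active ones.

Consider a deterministic Turing machine with $k$ states which reads and writes digits, and passes over inert cells. Its transition map is given by a $k\times k$ matrix $S$ whose entries are sums of elements $t^{\pm1}E_{i'i}$ and $t^{\pm1}E$. The exponent of $t$ records the position of the head. Take $A=1-S$ and $r=1$. Then $|U|^n\nu_n$ is the dimension of the space of $S$-fixed linear combinations of configurations with tape in $\Gamma^n$ and head in $[2,n-1]$.

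If $\xi=S\xi$, then the finite support of $\xi$ is contained in its image under the transition map. So this map permutes the support, and $\xi$ is a combination of periodic orbits. It follows that $|U|^nc_n$ is the number of periodic orbits, on tapes in $\Gamma^n$, in which the head sweeps exactly $[2,n-1]$.

Now fix an encoding of an $m$-bit counter, with end marks, by at most $Cm$ digits. Let $\sigma_m$ encode the counter set to zero. Choose a machine which behaves as follows when started in state $q_0$ on the first digit of $\sigma_m$.

1. It adds one to the counter. It then shifts the whole string one active cell to the right, and writes the displaced digit in the vacated cell. It repeats this until the counter is full.
2. It undoes these steps one by one, until the counter is zero.
3. It returns to the first digit and enters $q_0$, which it uses at no other time.

Take a uniformly random two-sided tape. With probability at least $d^{2-Cm}/|U|$, cell $0$ is active and the digits from there on begin with $\sigma_m$. In that event, almost surely, the initial configuration lies on a periodic orbit which sweeps at least $2^m$ cells and visits $q_0$ exactly once. Partition the event according to the interval swept and the contents of the tape on it. This gives $\sum_{n\ge2^m}c_n\ge d^{2-Cm}/|U|$, and the result follows. $\square$

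## 5 $L^2$-Betti numbers

We use the following standard facts [3]. Rational series are closed under linear combinations, pointwise products, Cauchy products, and composition with morphisms of free monoids. They include the characteristic functions of regular languages and the additive maps $X^*\to\mathbb Z$. So regular languages are zero sets. An intersection of two zero sets is a zero set, by taking a sum of squares.

Given positive weights $y_x$ for $x\in X$, extend $y$ multiplicatively to words, and write $y(L):=\sum_{w\in L}y(w)$.

Let $R\ne\emptyset$ be regular. Take a deterministic automaton for $R$ in which every state lies on an accepting path. Let $N(s,s')$ be the total weight of the letters leading from $s$ to $s'$. Then $y(R)<\infty$ if and only if $\sum_jN^j$ converges, that is, if and only if $N$ has spectral radius less than $1$. In particular, finiteness of $y(R)$ is an open condition on $y$.

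**5.1 Lemma.** *Let $L\subseteq R$, with $L$ a zero set and $R$ regular. Let the weights be rational, with $y(R)<\infty$. Then $y(L)\in\mathcal P$. More precisely, there exist $q\in\mathbb Q_{>0}$ and $D_0$ such that, for every multiple $D$ of $D_0$,*
$$y(L)=q\sum_{w\in L'}D^{-|w|}\quad\text{for some zero set }L'\subseteq\{1,\dots,D-1\}^*.$$

*Proof.* We may assume that $R\neq\emptyset$. After appending a new letter of weight $1$ to all words, we may assume that the automaton has a single final state $s_1$. Let $s_0$ be the initial state.

The vector $h=(1-N)^{-1}\mathbf 1$ is positive and rational, and $Nh<h$. So, for each state $s$, the numbers $y_xh(sx)/h(s)$ have sum less than $1$. Let $D_0$ be a common denominator of all these numbers. At the state $s$, assign to the letters $x$ disjoint subsets of $\{1,\dots,D-1\}$ of sizes $Dy_xh(sx)/h(s)$.

Let $L'$ be the set of words which the automaton decodes in this way to words of $L$. This is a zero set: decodability is a regular condition, and we can use one copy, for each state, of the space on which the matrices defining $L$ act. By telescoping, $\sum_{w\in L'}D^{-|w|}=y(L)h(s_1)/h(s_0)$. $\square$

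**5.2 Proposition.** *If $U$ has torsion, then $\mathcal P\subseteq\mathcal C(U\wr\mathbb Z)$.*

*Proof.* Let $e_a$ be the average of a subgroup of finite order $W>1$, and let $e_b=1-e_a$. By Lemma 5.1, we can write a given nonzero $x\in\mathcal P$ as $q\sum_{w\in L}D^{-|w|}$, where $L\subseteq\{1,\dots,D-1\}^*$ and $qD/(W-1)^3$ is an integer. Let $\alpha$, $M_i$, $\beta$ define $L$, with $\beta\in\mathbb Q^k$ nonzero, and put $M_0=I$.

For $1\le i\le D$, let $s_i:=bba^iba^{D+1-i}$. These words all have probability $\rho=(W-1)^3/W^{D+4}$. Their occurrences cannot overlap, since each ends in $a$ and contains $bb$ only at its start.

Put $\lambda_j=i$ if $s_i$ begins at position $j$ of $\omega$, and $\lambda_j=0$ if no $s_i$ does. Replacing an occurrence of $s_i$ by $s_{i'}$ preserves the measure and changes no other label. So, given their positions, the nonzero labels are independent and uniformly distributed.

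At position $j$, impose on $\xi\in l^2(\mathbb Z)^k$ the $k$ linear equations
$$\begin{cases}\xi_j=M_{\lambda_j}\xi_{j-1}&\text{if }\lambda_j\ne D,\\ \xi_j\in\mathbb C\beta\ \text{ and }\ \alpha\xi_{j-1}=0&\text{if }\lambda_j=D.\end{cases}$$
This is a rational rule of finite range, so it has the form $A_\omega\xi=0$ with $A\in M_k(\mathbb Q[G])$.

The system splits over the intervals $[j,j')$ between consecutive labels $D$. An interval contributes one dimension to the kernel if its nonzero labels after $j$ spell a word of $L$, and nothing otherwise. Hence $\nu(\omega_1\cdots\omega_n)$ differs by a bounded amount from the number of contributing intervals which begin in $[1,n]$. By Lemma 3.1,
$$\dim_G\ker A=\rho\sum_{w\in L}D^{-|w|-1}=\frac{\rho x}{qD}.$$
Now clear the denominators of $A$, and take the direct sum of $qD/\rho\in\mathbb N$ copies. $\square$

For the other inclusion we need the following calculation.

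**5.3 Lemma.** *Consider a finite alphabet whose letters are finite lists of vectors in $\mathbb Q^h\oplus\mathbb Q^h$. Let $V_{-1},V_0,\dots$ be orthogonal copies of $\mathbb Q^h$. Given a word $b_0\cdots b_n$, place the list $b_j$ in $V_{j-1}\oplus V_j$, and let $g(b_0\cdots b_n)$ be the Gram determinant of all the resulting vectors. Then $g$ is a rational series.*

*Proof.* We have $g=\|\Omega_n\|^2$, where $\Omega_n$ is the exterior product of the vectors. Write $\Omega_n=\sum_J\Omega_{n,J}\wedge\varepsilon_J$, where the $\varepsilon_J$ form the standard basis of $\Lambda V_n$, and $\Omega_{n,J}\in\Lambda(V_{-1}\oplus\dots\oplus V_{n-1})$. Then
$$\Omega_{n,J}=\sum_I\Omega_{n-1,I}\wedge\gamma_{I,J},$$
with $\gamma_{I,J}\in\Lambda V_{n-1}$ depending only on $b_n$. Hence
$$\langle\Omega_{n,J},\Omega_{n,J'}\rangle=\sum_{I,I'}\langle\Omega_{n-1,I},\Omega_{n-1,I'}\rangle\,\langle\gamma_{I,J},\gamma_{I',J'}\rangle.$$
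So the matrix of these inner products changes by a linear map depending only on $b_n$, and $g$ is its trace. $\square$

**5.4 Proposition.** *If $U$ is finite abelian, then $\mathcal C(U\wr\mathbb Z)\subseteq\mathcal G$.*

*Proof.* Take the $e_a$ to be the primitive idempotents, and let $A$ be a matrix over $\mathbb Z[G]$. Replacing $A$ by $A^*A$, we may assume that it is square. The entries of the $A_\omega$ lie in a cyclotomic field. Restriction of scalars to $\mathbb Q$ multiplies $\nu$, and hence $\dim_G\ker A$, by the degree of that field. So we may assume instead that $A\in M_k(\mathcal A)$ and that all the $A_w$ are rational.

Let $z$ be as in Lemma 2.3, and put $h=2rk$. Let $X$ be the set of words of length $\ell$ which do not contain $z$, and let $Z=\Sigma^\ell\setminus X$. Choose $\ell\ge|z|$ so large that
$$|\Sigma|^{2r}\,2^{2h}\,p(X)<1.\tag{5.5}$$

For $x_0,\dots,x_n\in\Sigma^\ell$, put
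$$\delta(x_0\cdots x_n):=\nu(x_0\cdots x_n)-\nu(x_0\cdots x_{n-1})\in[0,k\ell].$$
By Lemma 2.3, if $x_j\in Z$ and $j<n$, then $\delta(x_0\cdots x_n)=\delta(x_j\cdots x_n)$. Condition on the last such $j$. We see that the expectation of $\delta$ converges, as $n\to\infty$, to the right-hand side of the following formula. By Lemma 3.1, its Cesàro means converge to the left-hand side. Thus
$$\ell\dim_G\ker A=\sum_{n\ge1}\ \sum_{x_0\cdots x_n\in ZX^{n-1}\Sigma^\ell}p(x_0\cdots x_n)\,\delta(x_0\cdots x_n).\tag{5.6}$$

We next compute $\delta$. Let $x_j'$ consist of the last $2r$ letters of $x_{j-1}$, with $x_0'$ empty. The inner positions of the factors $x_j'x_j$ partition those of $x_0\cdots x_n$. Let $V_j\cong\mathbb Q^h$ be the space of rational vectors supported on the last $2r$ positions of $x_j$, and let $V_{-1}$ be an extra copy. Put
$$Y_j:=\operatorname{im}A_{x_j'x_j}\cap(V_{j-1}\oplus V_j).$$
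This space depends only on $(x'_j,x_j)$. For each such pair, fix an ordered basis of it; this has at most $2h$ elements.

The positions of $x_j$ other than the last $2r$ are reached only by $A_{x_j'x_j}$. Therefore
$$\nu(x_0\cdots x_n)=\sum_j\nu(x_j'x_j)+\dim\ker\Big(\bigoplus_jY_j\to\bigoplus_jV_j\Big).$$
List the bases of $Y_0,\dots,Y_n$ in order, and call a vector *redundant* if it lies in the span of its predecessors. Then $\delta$ is $\nu(x_n'x_n)$ plus the number of redundant vectors in the basis of $Y_n$.

Form a new alphabet from the triples $(x',x,I)$, where $I$ is a subset of the basis belonging to $(x',x)$. We call the vectors in $I$ *selected*. Take three copies of this alphabet, for first, middle and last letters. Give a first or middle letter the weight $p(x)$. Give a last letter the weight
$$p(x)\cdot\big(\nu(x'x)+\text{number of unselected vectors}\big),$$
and discard it if this is zero.

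Let $R$ be the set of words obtained from the words in (5.6) by making arbitrary selections. It is regular, since the conditions involve only adjacent letters. By (5.5), the middle letters have total weight less than $1$, so $y(R)<\infty$.

Let $g$ be the Gram determinant of all the selected vectors. For each unselected vector, take the Gram determinant of it and the selected vectors preceding it, and let $g'$ be the sum of these determinants. By Lemma 5.3, $g$ is a rational series. So is $g'$, which is a finite sum of Cauchy products of the form $g(\,\cdot\,b')\cdot b\cdot 1$, for letters $b$ and lists $b'$.

Gram determinants are nonnegative. Hence the unselected vectors are exactly the redundant ones if and only if $g\ne0$ and $g'=0$. So (5.6) equals
$$y\big(R\cap\{g'=0\}\big)-y\big(R\cap\{g'=0\}\cap\{g=0\}\big),$$
and this lies in $\mathcal G$ by Lemma 5.1. $\square$

Theorem 1.2(a) now follows, once we know that $\mathcal G$ is a group. This is part of the next lemma.

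## 6 Power series

**6.1 Lemma.** *(i) Let $L\subseteq R\subseteq X^*$, with $L$ a zero set and $R$ regular. If the weights lie in $\mathcal P$ and $y(R)<\infty$, then $y(L)\in\mathcal P$.*

*(ii) $\mathcal P$ is closed under sums and products, so $\mathcal G$ is a $\mathbb Q$-algebra.*

*(iii) Every nonnegative element of $\mathcal P+\mathbb Q$ lies in $\mathcal P$.*

*Proof.* (i) Write $y_x=q_x\sum_{u\in L_x}D_x^{-|u|}$, where the $L_x\subseteq X_x^*$ are the zero sets of series $f_x$ on disjoint new alphabets. Give the letter $x$ the weight $q_x$, and give the letters of $X_x$ the weight $1/D_x$. Then $y(L)$ is the total weight of
$$\widetilde L:=\{x_1u_1\cdots x_nu_n\mid x_1\cdots x_n\in L,\ u_i\in L_{x_i}\}.$$
The function $\sum_if_{x_i}(u_i)^2$ is rational. Indeed, it equals $\sum_x1\cdot x\cdot f_x^2\cdot\chi$, where $f_x^2$ is extended by zero, and $\chi$ is the characteristic function of the words which are empty or begin in $X$. So $\widetilde L$ is a zero set.

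Let $R_x$ be the union of $L_x$ with all words in $X_x^*$ of length greater than $m$. This is regular, and the weight of $xR_x$ tends to $y_x$ as $m\to\infty$. Replacing $L$ and $L_x$ by $R$ and $R_x$ gives a regular language containing $\widetilde L$. By openness, it has finite weight for large $m$. Now apply Lemma 5.1.

(ii) Apply (i) to the languages $\{x,x'\}$ and $\{xx'\}$.

(iii) Suppose that $y(L)+q>0$, with $q$ and the weights rational. Choose a finite $L_0\subseteq L$ with $y(L_0)+q>0$. Then $y(L)+q$ is the sum of $y(L\setminus L_0)$ and a positive rational number. $\square$

Let
$$\mathcal F:=\{x\in\mathbb R\mid x\text{ and }-x\text{ both lie in }\mathcal P+\mathbb Q\}.$$
This is a $\mathbb Q$-subspace of $\mathcal G$ containing $1$, and its nonnegative elements lie in $\mathcal P$. Since $-x=x'-(x+x')$,
$$\text{if }x,x'\in\mathcal P\text{ and }x+x'\in\mathcal F,\text{ then }x\in\mathcal F.\tag{6.2}$$
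For nonnegative $x,x'\in\mathcal F$ and rational $q>x'$, apply (6.2) to $xx'+x(q-x')=qx$. This shows that $\mathcal F$ is a ring.

For a Laurent polynomial $Q$, let $\|Q\|$ be the sum of the absolute values of its coefficients.

**6.3 Lemma.** *Let $F$ be $\mathcal G$ or $\mathcal F$. If $Q\in F[u_1^{\pm1},\dots,u_d^{\pm1}]$ and $\|Q\|<1$, then all coefficients of $(1-Q)^{-1}=\sum_nQ^n$ lie in $F$.*

*Proof.* We can write $Q=\sum_{x\in X}\pm y_xu^{\sigma(x)}$, with positive $y_x\in\mathcal P\cap F$ and $s:=\sum_xy_x<1$. For $\mathcal F$, use the absolute values of the coefficients. For $\mathcal G$, write each coefficient as a difference of two elements of $\mathcal P$. By Lemma 6.1(iii), we may subtract a rational number from both so as to make the smaller one arbitrarily small.

Extend $\sigma$ additively to words. Let $L_+$ and $L_-$ be the sets of words with an even and an odd number of minus signs. The coefficient of $u^m$ is
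$$y(L_+\cap\{\sigma=m\})-y(L_-\cap\{\sigma=m\}).$$
By Lemma 6.1(i), this lies in $\mathcal G$.

Now let $F=\mathcal F$, and choose a rational $s'\in(s,1)$. We have
$$y(L_+)+y(L_-)+\frac{s'-s}{1-s'}\,y(X^*)=\frac1{1-s'},$$
and the three summands lie in $\mathcal P$. By (6.2), $y(L_\pm)\in\mathcal F$. Treating the coordinates of $\sigma$ one at a time, it suffices to prove the following. If $L$ is a zero set with $y(L)\in\mathcal F$, and $\tau\colon X^*\to\mathbb Z$ is additive, then $y(L\cap\{\tau=m\})\in\mathcal F$ for all $m\in\mathbb Z$.

Choose a rational $\theta>1$ with $\sum_xy_x\theta^{\tau(x)}<1$. Give $x$ the weight $y_x\theta^{\tau(x)}$, and give a new letter $b$ the weight $1/\theta$. Then $X^*b^*$ has finite weight, and the zero set
$$\{wb^j\mid w\in L,\ j\ge1,\ \tau(w)-j=m\}$$
has weight $\theta^m\,y(L\cap\{\tau>m\})$. Hence $y(L\cap\{\tau>m\})\in\mathcal P$. Likewise $y(L\cap\{\tau<m\})\in\mathcal P$, and (6.2) gives the claim. $\square$

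*Proof of Theorem 1.2(b).* Let $F$ be $\mathcal G$ or $\mathcal F$. For nonzero $x\in F$, choose a rational $q$ with $|1-qx|<1$. Lemma 6.3, with $Q=1-qx$, gives $1/x\in F$. So $F$ is a field.

To see that $F$ is real closed, it suffices to show that it contains every real number $x$ which is algebraic over it. Let $P$ be the minimal polynomial of $x$, so that $P'(x)\ne0$. Choose a small rational $\epsilon>0$ and a rational $q$ with $|q-x|<\epsilon^2$. By Taylor's formula,
$$H(u):=\frac{P(q+\epsilon u)}{\epsilon P'(q)}=u\,(1-Q(u)),$$
with $Q\in F[u^{\pm1}]$ and $\|Q\|=O(\epsilon)$. So we may assume that $\|Q\|<1$. By Rouché's theorem, $u_0=(x-q)/\epsilon$ is the only zero of $H$ in the closed unit disc. The coefficients of $u^0$ and $u^{-1}$ in $(1-Q)^{-1}$ are
$$\frac1{2\pi i}\oint_{|u|=1}\frac{du}{H(u)}=\frac1{H'(u_0)},\qquad\frac1{2\pi i}\oint_{|u|=1}\frac{u\,du}{H(u)}=\frac{u_0}{H'(u_0)}.$$
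Both lie in $F$, by Lemma 6.3. Hence so do $u_0$ and $x$.

Finally, we use Ramanujan's formula [15] (see also [4, Chapter 5])
$$\frac{16}\pi=\sum_{n\ge0}(42n+5)\binom{2n}{n}^32^{-12n}.$$
With $Q=2^{-12}\prod_{i=1}^3(u_i+2+u_i^{-1})$, the right-hand side is the constant term of
$$42\big(1-(2Q-Q^2)\big)^{-1}-37(1-Q)^{-1}.$$
Since $\|Q\|=1/64$, Lemma 6.3 applies. So $\pi\in\mathcal F$, and $\mathcal F$ is the required subfield. $\square$

**6.4 Examples.** Let $L$ be the set of words with equally many letters $a$ and $b$, and take $y_a=\frac12$, $y_b=\frac14$. Then $y(L)=\sum_n\binom{2n}n8^{-n}=\sqrt2$. So Lemma 5.1 and Proposition 5.2 give an explicit matrix over $\mathbb Z[C_2\wr\mathbb Z]$ whose kernel has dimension $\sqrt2$.

For rational $x,x'\in(0,1)$, Dicks–Schick [6] obtain the number
$$\kappa(x,x')=(x^{-1}-1)^2(x'^{-1}-1)^2\sum_{m,n\ge1}(\gcd(m,n)-1)\,x^mx'^n$$
from a product of two wreath products. The double sum is the weight of the zero set
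$$\{a^ib^{i'}c^jd^{j'}\mid i,i',j,j'\ge1,\ ij'=i'j\},$$
for $y_a=y_b=x$ and $y_c=y_d=x'$. So all these numbers already arise from the single group $C_2\wr\mathbb Z$. We have not decided whether any of them is irrational.

**6.5 Remarks.** By summing over words of length $O(n)$, one can compute any element of $\mathcal G$ to within $2^{-n}$ in time $2^{O(n)}$. So this holds for every $L^2$-Betti number arising from $U\wr\mathbb Z$ with $U$ finite abelian. Lemma 3.1 alone gives only a doubly exponential bound.

For nontrivial finite abelian $U$, we have proved
$$\mathcal F_{\ge0}\subseteq\mathcal P\subseteq\mathcal C(U\wr\mathbb Z)\subseteq\mathcal G_{\ge0}.$$
All four sets would be equal if the conclusion $y(L)\in\mathcal P$ of Lemma 5.1 also held for $R\setminus L$. We have not been able to prove or disprove this.
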